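\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}

\newcommand\Ql{\bar{\mathbf Q}_l}
\newcommand\Bk{\mathbf k}
\newcommand\Bm{\mathbf m}
\newcommand\BP{\mathbf P}
\newcommand\BZ{\mathbf Z}
\newcommand\la{\lambda}
\newcommand\ve{\varepsilon}
\newcommand\Bla{{\boldsymbol\lambda}}
\newcommand\Bmu{{\boldsymbol\mu}}
\newcommand\Fb{\mathfrak b}
\newcommand\Fg{\mathfrak g}
\newcommand\Fh{\mathfrak h}
\newcommand\Fl{\mathfrak l}
\newcommand\Fn{\mathfrak n}
\newcommand\Fp{\mathfrak p}
\newcommand\SB{\mathscr B}
\newcommand\SE{\mathscr E}
\newcommand\SF{\mathscr F}
\newcommand\SG{\mathscr G}
\newcommand\SH{\mathscr H}
\newcommand\SL{\mathscr L}
\newcommand\SO{\mathscr O}
\newcommand\SP{\mathscr P}
\newcommand\SX{\mathscr X}
\newcommand\SY{\mathscr Y}
\newcommand\wt{\widetilde}
\newcommand\wh{\widehat}
\newcommand\ol{\overline}
\newcommand\iv{^{-1}}
\newcommand\nat{^{\natural}}
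\newcommand\nil{{\mathrm{nil}}}
\newcommand\gen{{\mathrm{gen}}}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\def\para#1{\par\medskip\textbf{#1}\addtocounter{thm}{1}}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\begin{document}

\title[Springer correspondence for symmetric spaces]
{A short proof of the Springer correspondence for symmetric spaces
in characteristic 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dong, Shoji and Yang gave a Springer correspondence for the symmetric space
attached to $GL_{2n+1}$ and a symmetric bilinear form in characteristic 2.
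It is stated in two forms, one for the groups $S_m \times W_{n-m}$ and one
for the complex reflection group $W_{n,3}$. We deduce the first form, with its
explicit determination, from the ordinary Springer correspondence for a Levi
subgroup by one dimension count. We show that the second form is false as
stated when $n \ge 2$, and we prove it after a change in the definition of
the Springer fibre. The bijection between representations and intersection
cohomology complexes is the one they found.
\end{abstract}

\maketitle

\begin{center}
{\sc 0. Introduction}
\end{center}

\para{0.1.}
Let $\Bk$ be an algebraically closed field of characteristic 2. Consider
$G = GL_{2n+1}$ with the involution $\theta$ defined by a non-degenerate
symmetric bilinear form. Dong, Shoji and Yang [DSY] observed that
$G^{\theta}$ is a symplectic group $H = Sp(V)$ with $\dim V = 2n$, and that
the unipotent variety of the symmetric space is isomorphic to the nilpotent
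variety $\Fg^{\theta}_{\nil}$. This variety has infinitely many $H$-orbits.
For $GL_{2n}$ the same construction leads to the nilpotent variety of
$\Fh = \Lie H$, whose Springer correspondence is due to Kato [K] and Xue [X].

\para{0.2.}
Put $W_{n,r} = S_n \ltimes (\BZ/r\BZ)^n$, $W_n = W_{n,2}$ and
$W\nat_m = S_m \times W_{n-m}$ for $0 \le m \le n$. In [DSY], an analogue
$\pi_1^{(m)}$ of the Springer resolution is defined for each $m$, and a subset
$X_{\Bla} \subset \Fg^{\theta}_{\nil}$ is attached to each triple of partitions
$\Bla = (\la^{(1)}, \la^{(2)}, \la^{(3)})$ of total size $n$. The main result
there consists of Theorem 9.7 and Proposition 9.10. Its central assertion is the
$W\nat_m$-equivariant isomorphism
\begin{equation*}
\tag{0.2.1}
(\pi_1^{(m)})_!\Ql[2n^2 + m] \simeq \bigoplus_{|\la^{(1)}| = m}
   \rho\nat_{\Bla} \otimes \IC(\ol X_{\Bla}, \Ql)[\dim X_{\Bla}],
\end{equation*}
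where $\rho\nat_{\Bla}$ runs over the irreducible representations of $W\nat_m$.
The proof takes up most of that paper, and follows Shoji's treatment [Sh1] of
exotic symmetric spaces of higher level (see also the survey [Sh2]). We know of
no other proof.

\para{0.3.}
The purpose of this note is to give a short proof. Some parts of the main
result of [DSY] are false as stated, so we list exactly what is obtained.
Numbers refer to the arXiv version of [DSY]; we have not compared it with the
journal version.

\par\medskip
(a) Theorem 9.7 (i), (ii), that is, (0.2.1) together with the description of
its summands as restrictions of intersection cohomology complexes on
$\Fg^{\theta}$, is proved in full (Theorems 3.2 and 4.2). Theorems 5.7, 6.21
and 8.9 of [DSY] are reproved along the way.

(b) The dimension formulas of Proposition 9.10 are proved in full. The
realization of $\rho\nat_{\Bla}$ on the top cohomology of the fibre of
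$\pi_1^{(m)}$ over $z$ is proved for generic $z \in X_{\Bla}$
(Proposition 3.3). Proposition 9.10 (i) asserts it for every $z$ in a specified
dense subset $X^0_{\Bla}$, and this is false (see 5.2).

(c) Theorem 9.7 (iii), and the statement on $W_{n,3}$-modules in
Proposition 9.10 (ii), are false whenever $0 < m < n$, even for generic $z$
(see 5.1). We prove them, the latter for generic $z$, after replacing the
Springer fibre by $\binom nm$ disjoint copies of the fibre of $\pi_1^{(m)}$
(Corollary 3.5). For $m = 0, n$ this replacement changes nothing.

\para{0.4.}
The idea is as follows. The group $W\nat_m$ is the Weyl group of a Levi
subgroup $L$ of $H$, and the left hand side of (0.2.1) is obtained from the
Springer sheaf of $L$ by a parabolic induction. So it inherits an action of
$W\nat_m$, in which every irreducible representation visibly occurs. The
Steinberg variety shows that its endomorphism algebra has dimension
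$|W\nat_m|$. Hence each multiplicity sheaf is simple, and its lowest
cohomology sheaf tells us which simple perverse sheaf it is.

The ingredients are known. The induction diagram in 2.3 is that of [DSY, 9.1]
and [Sh1, \S 8], and goes back to Lusztig [L2]. The dimension count in
Lemma 2.2 is Steinberg's, in the form used in [DSY, Lemma 7.14], and its
interpretation by endomorphisms is standard ([CG, Ch.~8]). A comparison with
$\sum (\dim\rho)^2$ also occurs in [DSY, 5.19, 8.9]. For an earlier analogue
of (0.2.1), on the enhanced nilpotent cone, see [SS].

What we change is the order of the argument. In [DSY] the action is first
constructed on $\Fg^{\theta}$, stratum by stratum and by induction on $n$. It is
then compared with Xue's action through a character formula, and its restriction
to the nilpotent variety is controlled by perfect sheaves. The diagram of
[DSY, 9.1] enters only at the end. If one starts from that diagram, none of these
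steps is needed. We use no result of [DSY] or [Sh1]. Apart from general facts
on perverse sheaves, our only input is the ordinary Springer theory of $\Lie L$,
recalled in 1.4. It is an input of [DSY] as well, and is needed even to define
$X_{\Bla}$.

\par\bigskip\noindent
{\bf Some notations:}
\par\medskip
Complexes on closed subvarieties are extended by zero, and supports are closed.
We use freely that finite bijective morphisms do not affect $\Ql$-sheaves. For
$X$ irreducible, $\IC(X, \SE)$ is normalized so that $\IC(X,\SE)[\dim X]$ is
perverse. The following facts are in [BBD].

\par\medskip\noindent
(P1) \ Let $A = \IC(X,\SE)[\dim X]$. Then $\SH^{-i}A = 0$ for $i > \dim X$,
and $\dim\supp \SH^{-i}A < i$ for $i < \dim X$. The sheaf $\SH^0\IC(X,\Ql)$
contains the constant sheaf on $X$.

\par\medskip\noindent
(P2) \ Let $f$ be smooth and surjective, with connected fibres of dimension $e$.
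Then $A$ is perverse if and only if $f^*A[e]$ is, the functor $f^*[e]$ is fully
faithful on perverse sheaves, and $f^*\IC(X,\Ql) \simeq \IC(f\iv(X),\Ql)$.

\par\medskip\noindent
(P3) \ Let $f : Y \to X$ be proper, with $Y$ smooth and irreducible. If
$\dim (Y \times_X Y) \le \dim Y$, then $f_!\Ql[\dim Y]$ is a self-dual
semisimple perverse sheaf.

\par\bigskip\noindent
{\bf Contents}
\par\medskip\noindent
0. \ Introduction \\
1. \ Nilpotent variety for $\Fg^{\theta}$ \\
2. \ Steinberg varieties and induction \\
3. \ Springer correspondence for $\Fg^{\theta}$ \\
4. \ Intersection cohomology on $\Fg^{\theta}$ \\
5. \ Two counter-examples

\section{Nilpotent variety for $\Fg^{\theta}$}

\para{1.1.}
Let $V$ be a symplectic space over $\Bk$ with symplectic basis
$e_1, \dots, e_n$, $f_1, \dots, f_n$, and let $H = Sp(V)$. As the
characteristic is 2, $\Fh = \Lie H$ consists of the self-adjoint endomorphisms
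of $V$. Put $M_i = \langle e_1, \dots, e_i\rangle$. Let $B$ be the Borel
subgroup fixing the flag $(M_i)$, $\Fb = \Lie B$, and $\Fn$ the Lie algebra of
the unipotent radical of $B$. We view $\SB = H/B$ as the variety of isotropic
flags $F_1 \subset \dots \subset F_n$. The Weyl group of $H$ is $W_n$.

Let $V' = \Bk e_0 \oplus V$ be the orthogonal sum, with
$\langle e_0, e_0\rangle = 1$. Then $\Fg^{\theta}$ is the space of
self-adjoint endomorphisms of $V'$. We identify $\Fh \times V$ with an
$H$-stable hyperplane of $\Fg^{\theta}$, by letting $(x,v)$ act as
$e_0 \mapsto v$ and $u \mapsto xu + \langle v,u\rangle e_0$ for $u \in V$.
An element of $\Fn \times M_n$ acts nilpotently on the subquotients of
$0 \subset M_n \subset M_n + \Bk e_0 \subset V'$, and so lies in
$\Fg^{\theta}_{\nil}$.

\para{1.2.}
Fix $0 \le m \le n$. Our index $m$ stands for the triple $(m, n-m, 0)$ of
[DSY]. The action of $H$ defines proper maps
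\begin{align*}
\pi^{(m)} &: \wt\SX_m = H \times^B(\Fb \times M_m) \to \Fh \times V, \\
\pi_1^{(m)} &: \wt\SX_{m,\nil} = H \times^B(\Fn \times M_m)
       \to \Fh_{\nil} \times V.
\end{align*}
The second is the restriction of the first over $\Fh_{\nil} \times V$, and its
image $\SX_{m,\nil}$ lies in $\Fg^{\theta}_{\nil}$. The two sources are smooth
and irreducible, of dimensions
\begin{equation*}
d_m = 2n^2 + n + m, \qquad d'_m = 2n^2 + m.
\end{equation*}
For $z = (x,v)$, let $\SB_x \subset \SB$ be the variety of $x$-stable flags.
The fibre of $\pi^{(m)}$ over $z$ is
$\SB_z^{(m)} = \{ (F_i) \in \SB_x \mid v \in F_m \}$. Following [DSY], put
$\SB_z = \SB_z^{(n)}$. Thus $\SB_z^{(m)} \subset \SB_z \subset \SB_x$.

\para{1.3.}
Let $\rho_{\la}$ be the irreducible representation of a symmetric group
attached to a partition $\la$, the one-row partition giving the trivial
representation. Let $\SP_{n,r}$ be the set of $r$-tuples of partitions of total
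size $n$, and fix a primitive $r$-th root of unity $\omega_r \in \Ql$. For
$\Bla \in \SP_{n,r}$, extend $\rho_{\la^{(i)}}$ to $W_{|\la^{(i)}|,r}$ by
letting the generator of each factor $\BZ/r\BZ$ act as $\omega_r^{i-1}$. Let
$\rho_{\Bla}$ be induced to $W_{n,r}$ from the outer tensor product of these
extensions. The $\rho_{\Bla}$ are the irreducible representations of $W_{n,r}$.
For $r = 3$ we write $\wh\rho_{\Bla}$ instead of $\rho_{\Bla}$.

Put $\SP(m) = \{ \Bla \in \SP_{n,3} \mid |\la^{(1)}| = m\}$. The stabilizer of
$M_m$ in $W_n$ is $W\nat_m = S_m \times W_{n-m}$, and its irreducible
representations are
\begin{equation*}
\rho\nat_{\Bla} = \rho_{\la^{(1)}} \boxtimes \rho_{(\la^{(2)},\la^{(3)})},
\qquad \Bla \in \SP(m).
\end{equation*}
For $j > m$, let $\ve_j \in W\nat_m$ be the change of the $j$-th sign.

\para{1.4.}
Let $P$ be the stabilizer of $M_m$ in $H$, and $L = GL_m \times Sp_{2n-2m}$ its
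standard Levi subgroup. Write $\Fp = \Fl \oplus \Fn_P$ for the Levi
decomposition of $\Lie P$. Consider the map
\begin{equation*}
\pi_L : L \times^{B \cap L}(\Fb \cap \Fl) \to \Fl,
\end{equation*}
and denote its fibre over $y$ by $\SB^L_y$. Let $L^{\flat}$ be obtained from
$L$ by replacing the symplectic factor by its adjoint group (symplectic
similitudes modulo scalars), and let $\pi^{\flat}$ be the analogous map for
$\Fl^{\flat} = \Lie L^{\flat}$. We use the following known results. For the
factor $GL_m$ they are classical ([L1], [BM1]). For the other factor they are
due to Xue [X, \S 6], the local systems being trivial because the centralizers
of nilpotent elements are connected ([Spa]).

\par\medskip\noindent
(1.4.1) \ The regular semisimple elements form an open dense subset of
$\Fl^{\flat}$, over which $\pi^{\flat}$ is a principal $W\nat_m$-bundle. The
complex $\pi^{\flat}_!\Ql$ is the intersection cohomology extension of its
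restriction to this subset, so that $W\nat_m$ acts on it.

\par\medskip\noindent
(1.4.2) \ There is a bijection $\Bla \mapsto \SO_{\Bla}$ from $\SP(m)$ to the
set of nilpotent orbits such that the restriction of this complex to the
nilpotent variety is
\begin{equation*}
\bigoplus_{\Bla \in \SP(m)}
    \rho\nat_{\Bla} \otimes \IC(\ol\SO_{\Bla}, \Ql)[-2d_{\Bla}],
\end{equation*}
where $2d_{\Bla}$ is the codimension of $\SO_{\Bla}$ in the nilpotent variety.
The $GL_m$-component of $\SO_{\Bla}$ has Jordan type $\la^{(1)}$.

\par\medskip
Adding a scalar to an endomorphism does not change its stable flags. Hence
$\pi_L$ is the base change of $\pi^{\flat}$ by the natural map
$\Fl \to \Fl^{\flat}$, which restricts to a finite bijection of nilpotent
varieties. So $W\nat_m$ acts on $(\pi_L)_!\Ql$, and (1.4.2) holds for this
complex. From now on we regard $\SO_{\Bla}$ as an orbit in $\Fl_{\nil}$.

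\para{1.5.}
Let $\Bla \in \SP(m)$. As in [DSY, 7.4], $X_{\Bla}$ is the set of
$H$-conjugates of those $(x,v) \in (\SO_{\Bla} + \Fn_P) \times M_m$ for which
$v$ generates $M_m$ under the commutant of $x|_{M_m}$. This is a non-empty open
condition: for $m > 0$ it reads $x^{a-1}v \ne 0$, where $a$ is the largest part
of $\la^{(1)}$. Therefore $\ol X_{\Bla}$ is the image of the irreducible variety
\begin{equation*}
\wt X_{\Bla} = H \times^P\bigl((\ol\SO_{\Bla} + \Fn_P) \times M_m\bigr)
\end{equation*}
under its proper map to $\Fh \times V$. Since
$2\dim\Fn_P + \dim\Fl_{\nil} = 2n^2$, we have
\begin{equation*}
\tag{1.5.1}
\dim \wt X_{\Bla} = d'_m - 2d_{\Bla}.
\end{equation*}
By (1.4.2) for $m = 0$, there are finitely many $H$-orbits in $\Fh_{\nil}$. So
exactly one of them, say $\SO^H_{\Bla}$, meets $\SO_{\Bla} + \Fn_P$ in a dense
set. As in [DSY, 7.11], put
$X^0_{\Bla} = \{ (x,v) \in X_{\Bla} \mid x \in \SO^H_{\Bla}\}$. This set is
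constructible, $H$-stable and dense in $\ol X_{\Bla}$.

\section{Steinberg varieties and induction}

\para{2.1.}
Put $K_m = \pi^{(m)}_!\Ql[d_m]$ and $K_{m,1} = (\pi_1^{(m)})_!\Ql[d'_m]$. By
base change, $K_{m,1}$ is the restriction of $K_m[-n]$ to
$\Fh_{\nil} \times V$.

\begin{lem} % Lemma 2.2
The complexes $K_m$ and $K_{m,1}$ are semisimple perverse sheaves, and
\begin{equation*}
\dim\End K_m = \dim\End K_{m,1} = |W\nat_m|.
\end{equation*}
Moreover $\Hom(K_{m,1}, K_{k,1}) = 0$ for $k \ne m$.
\end{lem}

\begin{proof}
For any $k$, let $Z$ be the fibre product of $\wt\SX_{m,\nil}$ and
$\wt\SX_{k,\nil}$ over $\Fh \times V$. For $w \in W_n$, let $Z_w$ be the part of
$Z$ lying over the $H$-orbit of $(B, wB)$ in $\SB \times \SB$. This orbit has
dimension $n^2 + l(w)$, and $Z_w$ is a vector bundle over it with fibre
$(\Fn \cap w\Fn) \times (M_m \cap wM_k)$. As
$\dim(\Fn \cap w\Fn) = n^2 - l(w)$, we get
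\begin{equation*}
\tag{2.2.1}
\dim Z_w = 2n^2 + \dim(M_m \cap wM_k) \le (d'_m + d'_k)/2,
\end{equation*}
with equality exactly when $k = m$ and $w \in W\nat_m$. In particular (P3)
applies to $\pi_1^{(m)}$. By Verdier duality and the K\"unneth formula,
\begin{equation*}
\Hom(K_{m,1}, K_{k,1})^* \simeq H^0_c(\Fh \times V, K_{m,1} \otimes K_{k,1})
   \simeq H_c^{d'_m + d'_k}(Z, \Ql).
\end{equation*}
The last space has a basis indexed by the $Z_w$ for which equality holds in
(2.2.1). This gives the assertions on $K_{m,1}$. For $K_m$, replace $\Fn$ by
$\Fb$, which adds $n$ to each term of (2.2.1).
\end{proof}

\para{2.3.}
Put $\SG = H \times^P(\Fp \times M_m)$. This is the variety of triples
$(x,v,F)$, where $F$ is an $x$-stable isotropic subspace of dimension $m$
containing $v$. It has dimension $d_m$, and $\pi^{(m)}$ is the composite of the
natural proper maps
\begin{equation*}
\wt\SX_m \xrightarrow{\ \varphi\ } \SG \xrightarrow{\ \zeta\ } \Fh \times V.
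\end{equation*}
Each $\wt X_{\Bla}$ is closed in $\SG_{\nil} = \zeta\iv(\Fh_{\nil} \times V)$.
We also have maps
\begin{equation*}
\Fl \xleftarrow{\ \sigma\ } H \times \Fp \times M_m \xrightarrow{\ q\ } \SG,
\end{equation*}
where $q$ is the quotient map and $\sigma(g,x,v)$ is the $\Fl$-component of $x$.
Both are smooth and surjective with connected fibres. Since $M_m$ is $P$-stable,
the base change of $\varphi$ by $q$ and that of $\pi_L$ by $\sigma$ are both
given by the variety of $(g,x,v,pB)$ with $pB \in P/B$ and $p\iv x \in \Fb$.
Hence
\begin{equation*}
\tag{2.3.1}
q^*\varphi_!\Ql \simeq \sigma^*(\pi_L)_!\Ql.
\end{equation*}

\begin{lem} % Lemma 2.4
There is a unique action of $W\nat_m$ on $\varphi_!\Ql$ for which
{\rm (2.3.1)} is equivariant. If we write
$\varphi_!\Ql = \bigoplus_{\Bla \in \SP(m)}\rho\nat_{\Bla} \otimes A_{\Bla}$,
then
\begin{equation*}
\tag{2.4.1}
A_{\Bla}|_{\SG_{\nil}} \simeq \IC(\wt X_{\Bla}, \Ql)[-2d_{\Bla}].
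\end{equation*}
\end{lem}

\begin{proof}
The complex $(\pi_L)_!\Ql[\dim\Fl]$ is perverse, by (1.4.1) for the factor
$GL_m$ and by the case $m = 0$ of Lemma 2.2 for the symplectic factor. By (2.3.1)
and (P2), $\varphi_!\Ql[d_m]$ is perverse and has the same endomorphism algebra.
This gives the action. We have $q\iv(\SG_{\nil}) = \sigma\iv(\Fl_{\nil})$ and
$q\iv(\wt X_{\Bla}) = \sigma\iv(\ol\SO_{\Bla})$. So by (1.4.2), $q^*$ takes both
sides of (2.4.1) to $\sigma^*\IC(\ol\SO_{\Bla},\Ql)[-2d_{\Bla}]$. Now (2.4.1)
follows from (P2).
\end{proof}

\section{Springer correspondence for $\Fg^{\theta}$}

\para{3.1.}
Put $K_{\Bla} = \zeta_!A_{\Bla}[d_m]$, and let $L_{\Bla}$ be the restriction of
$K_{\Bla}[-n]$ to $\Fh_{\nil} \times V$. Applying $\zeta_!$ to Lemma 2.4, we
obtain actions of $W\nat_m$ on $K_m$ and $K_{m,1}$, with
\begin{equation*}
\tag{3.1.1}
K_m = \bigoplus_{\Bla \in \SP(m)}\rho\nat_{\Bla} \otimes K_{\Bla}, \qquad
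K_{m,1} = \bigoplus_{\Bla \in \SP(m)}\rho\nat_{\Bla} \otimes L_{\Bla}.
\end{equation*}
In particular, $W\nat_m$ acts on $H^i(\SB_z^{(m)},\Ql)$ for all $z$ and $i$.

\begin{thm}[Springer correspondence for $W\nat_m$] % Theorem 3.2
For $\Bla \in \SP(m)$, the perverse sheaves $K_{\Bla}$ and $L_{\Bla}$ are
simple. We have $\dim X_{\Bla} = d'_m - 2d_{\Bla}$ and
$L_{\Bla} \simeq \IC(\ol X_{\Bla},\Ql)[\dim X_{\Bla}]$, so that
\begin{equation*}
(\pi_1^{(m)})_!\Ql[d'_m] \simeq \bigoplus_{\Bla \in \SP(m)}
   \rho\nat_{\Bla} \otimes \IC(\ol X_{\Bla}, \Ql)[\dim X_{\Bla}].
\end{equation*}
The varieties $\ol X_{\Bla}$, for $\Bla \in \SP_{n,3}$, are pairwise distinct.
\end{thm}

\begin{proof}
Put $e = d'_m - 2d_{\Bla}$. By (2.4.1),
$L_{\Bla} = \zeta_!\IC(\wt X_{\Bla},\Ql)[e]$. Hence $L_{\Bla}$ vanishes outside
$\zeta(\wt X_{\Bla}) = \ol X_{\Bla}$, and
$\SH^{-e}L_{\Bla} = R^0\zeta_*\SH^0\IC(\wt X_{\Bla},\Ql)$. By (P1), it follows
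that

\par\medskip\noindent
(3.2.1) \ $\SH^{-e}L_{\Bla}$ contains the constant sheaf on $\ol X_{\Bla}$.
\par\medskip

In particular $L_{\Bla} \ne 0$, and so $K_{\Bla} \ne 0$. By Lemma 2.2 and
(3.1.1), each $L_{\Bla}$ is a semisimple perverse sheaf, and
\begin{equation*}
\sum_{\Bla,\Bmu \in \SP(m)} \dim\rho\nat_{\Bla}\cdot\dim\rho\nat_{\Bmu}\cdot
   \dim\Hom(L_{\Bla}, L_{\Bmu})
 = |W\nat_m| = \sum_{\Bla \in \SP(m)}(\dim\rho\nat_{\Bla})^2.
\end{equation*}
The terms with $\Bla = \Bmu$ already add up to at least the right hand side.
Hence the $L_{\Bla}$ are simple and pairwise non-isomorphic. The same count
applies to the $K_{\Bla}$.

By (3.2.1), the simple perverse sheaf $L_{\Bla}$ has support $\ol X_{\Bla}$.
Thus it is $\IC(\ol X_{\Bla},\SE)[\dim X_{\Bla}]$ for a simple local system
$\SE$. We have $\dim X_{\Bla} \le e$ by (1.5.1), and $e \le \dim X_{\Bla}$ by
(3.2.1) and (P1). So $e = \dim X_{\Bla}$, and then (3.2.1) forces $\SE = \Ql$.
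Finally, by the last assertion of Lemma 2.2, the $L_{\Bla}$ remain
non-isomorphic when $m$ varies. Hence the $\ol X_{\Bla}$ are distinct.
\end{proof}

\begin{prop} % Proposition 3.3
Let $\Bla \in \SP(m)$.
\begin{enumerate}
\item
For every $z \in X^0_{\Bla}$, we have
$\dim\SB_z^{(m)} = \dim\SB_z = d_{\Bla}$.
\item
The set $X^0_{\Bla}$ contains a smooth, $H$-stable, open dense subset
$X^{\gen}_{\Bla}$ of $\ol X_{\Bla}$ such that
$H^{2d_{\Bla}}(\SB_z^{(m)},\Ql) \simeq \rho\nat_{\Bla}$ for every
$z \in X^{\gen}_{\Bla}$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (i) is the usual dimension argument for induced orbits (cf.\ [LS]). By
(1.4.2), $H^{2d_{\Bla}}(\SB^L_y,\Ql) \ne 0$ for $y \in \SO_{\Bla}$, so
$\dim\SB^L_y \ge d_{\Bla}$. Let $z = (x,v) \in X^0_{\Bla}$. Then $\SB_z^{(m)}$
contains a copy of $\SB^L_y$, and it suffices to show that
$\dim\SB_x \le d_{\Bla}$. The equivariant map
$H \times^P(\SO_{\Bla} + \Fn_P) \to \ol{\SO^H_{\Bla}}$ is dominant. Its fibre
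over $x$ is therefore a subvariety of $H/P$ of dimension
\begin{equation*}
c = 2n^2 - 2d_{\Bla} - \dim\SO^H_{\Bla} \ge 0.
\end{equation*}
Over each point of this subvariety, the fibre of $\SB_x \to H/P$ is a copy of
$\SB^L_y$. Together with (2.2.1) for $m = k = 0$, this gives
\begin{equation*}
2(c + d_{\Bla}) \le 2\dim\SB_x \le 2n^2 - \dim\SO^H_{\Bla} = c + 2d_{\Bla}.
\end{equation*}
Hence $c = 0$ and $\dim\SB_x = d_{\Bla}$.

For (ii), put $e = \dim X_{\Bla}$. Then $H^{2d_{\Bla}}(\SB_z^{(m)},\Ql)$ is the
stalk of $\SH^{-e}K_{m,1}$ at $z$. Let $\Bmu \ne \Bla$. By (P1) and Theorem 3.2,
the support of $\SH^{-e}L_{\Bmu}$ either has dimension less than $e$, or is the
$e$-dimensional variety $\ol X_{\Bmu} \ne \ol X_{\Bla}$. In neither case does it
contain $\ol X_{\Bla}$. We obtain $X^{\gen}_{\Bla}$ by removing these supports,
and the singular locus, from the interior of $X^0_{\Bla}$ in $\ol X_{\Bla}$.
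\end{proof}

\para{3.4.}
The passage to $W_{n,3}$ is formal, and is an instance of Clifford theory for
wreath products. Let $E$ be a vector space or a complex on which $W\nat_m$ acts.
Keep the action of $S_m \times S_{n-m}$, and let the generator of the $j$-th
factor of $(\BZ/3\BZ)^n$ act as 1 if $j \le m$, and as
\begin{equation*}
\omega_3\,\frac{1 + \ve_j}{2} + \omega_3^2\,\frac{1 - \ve_j}{2}
\end{equation*}
if $j > m$. This defines an action of $W_{m,3} \times W_{n-m,3}$ on $E$. Let
$\wh E$ be the object induced to $W_{n,3}$. It is a direct sum of copies of $E$
indexed by $S_n/(S_m \times S_{n-m})$. By 1.3 and the transitivity of induction,
$E = \rho\nat_{\Bla}$ gives $\wh E = \wh\rho_{\Bla}$.

Accordingly, let
\begin{equation*}
\wh\pi_1^{(m)} : \bigl(S_n/(S_m \times S_{n-m})\bigr) \times \wt\SX_{m,\nil}
    \to \SX_{m,\nil}
\end{equation*}
be given by $\pi_1^{(m)}$ on each component, and let $\wh\SB^{(m)}_z$ be its
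fibre over $z$. Then $(\wh\pi_1^{(m)})_!\Ql[d'_m] = \wh E$ for $E = K_{m,1}$.
Thus Theorem 3.2 and Proposition 3.3 give the following.

\begin{cor}[Springer correspondence for $W_{n,3}$] % Corollary 3.5
The group $W_{n,3}$ acts on $(\wh\pi_1^{(m)})_!\Ql$, hence on every
$H^i(\wh\SB_z^{(m)},\Ql)$, and
\begin{equation*}
\tag{3.5.1}
(\wh\pi_1^{(m)})_!\Ql[d'_m] \simeq \bigoplus_{\Bla \in \SP(m)}
   \wh\rho_{\Bla} \otimes \IC(\ol X_{\Bla}, \Ql)[\dim X_{\Bla}].
\end{equation*}
For $\Bla \in \SP(m)$ and $z \in X^{\gen}_{\Bla}$, the top cohomology
$H^{2d_{\Bla}}(\wh\SB_z^{(m)},\Ql)$ is isomorphic to $\wh\rho_{\Bla}$. This
defines a bijection from $\{ X^{\gen}_{\Bla} \mid \Bla \in \SP_{n,3}\}$ to the
set of irreducible representations of $W_{n,3}$.
\end{cor}

If $m = 0$ or $m = n$, then $\wh\pi_1^{(m)}$ is the restriction of $\pi^{(n)}$
over $\SX_{m,\nil}$ and $\wh\SB_z^{(m)} = \SB_z$. These are the map and the
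fibre used in [DSY].

\section{Intersection cohomology on $\Fg^{\theta}$}

\para{4.1.}
In [DSY] the action of $W\nat_m$ is normalized by prescribing the perverse
sheaves $K_{\Bla}$. We now compute our $K_{\Bla}$, and find that the two
normalizations agree.

Suppose that $x \in \Fh$ has $n$ distinct eigenvalues. Its generalized
eigenspaces $V_t$ are mutually orthogonal, so they are symplectic planes. Write
$v = \sum_t v_t$ with $v_t \in V_t$. We say that the eigenvalue $t$ has
\begin{itemize}
\item type 1, if $v_t \ne 0$ and $xv_t = tv_t$;
\item type 2, if $v_t = 0$ and $x$ is not scalar on $V_t$;
\item type 3, if $v_t = 0$ and $x$ is scalar on $V_t$.
\end{itemize}
Let $\Bm = (m_1,m_2,m_3)$ with $m_1 = m$ and $\sum m_i = n$. Let $\SY^0_{\Bm}$ be
the set of such $(x,v)$ having $m_i$ eigenvalues of type $i$ for each $i$, and let
$\SX_{\Bm}$ be its closure. The ordered decompositions of $V$ into orthogonal
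symplectic planes form the variety $H/(SL_2)^n$, of dimension $2n^2 - 2n$. On one
plane, the pairs of type 1, 2, 3 form irreducible varieties of dimension 4, 3, 1.
Hence $\SX_{\Bm}$ is irreducible, and
\begin{equation*}
\tag{4.1.1}
\dim\SX_{\Bm} = 2n^2 - 2n + 4m_1 + 3m_2 + m_3 = d_m - 2m_3.
\end{equation*}

Choose a smooth open dense subset $\SY$ of $\SX_{\Bm}$ inside $\SY^0_{\Bm}$. The
orderings $(t_1, \dots, t_n)$ of the eigenvalues form a principal $S_n$-bundle
over $\SY$. (The characteristic polynomial of $x$ is $f(T^2)$, where $f$ has the
simple roots $t_j^2$, and we order the roots of $f$.) The type of $t_j$ is locally
constant on this bundle, since the conditions ``$v_t = 0$'' and ``$x$ is scalar on
$V_t$'' are closed and the $m_i$ are fixed. So the orderings in which the types
weakly increase form a principal bundle $\eta$ over $\SY$, with group
$S_{\Bm} = S_{m_1} \times S_{m_2} \times S_{m_3}$. If $|\la^{(i)}| = m_i$ for all
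$i$, put
\begin{equation*}
\SL_{\Bla} = \Hom_{S_{\Bm}}(\rho_{\la^{(1)}} \boxtimes \rho_{\la^{(2)}}
   \boxtimes \rho_{\la^{(3)}},\ \eta_!\Ql).
\end{equation*}
The varieties $\SX_{\Bm}$ and the local systems $\SL_{\Bla}$ are those defined,
in coordinates, in [DSY, 6.2, 6.4].

\begin{thm} % Theorem 4.2
If $|\la^{(i)}| = m_i$ for $i = 1,2,3$, then
\begin{equation*}
K_{\Bla} \simeq \IC(\SX_{\Bm}, \SL_{\Bla})[\dim\SX_{\Bm}].
\end{equation*}
Consequently, the restriction of the right hand side to $\Fh_{\nil} \times V$ is
$\IC(\ol X_{\Bla},\Ql)[\dim X_{\Bla} + n]$.
\end{thm}

\para{4.3.}
We first recall how a simple reflection $s \in W\nat_m$ acts on
$H^*(\SB^L_y,\Ql)$. The argument is that of Borho and MacPherson [BM2]. View the
flag variety of $L$ as the set of $(F_i) \in \SB$ with $F_m = M_m$. Let $p_s$ be
the map which forgets $F_i$ if $s = (i,i+1)$, and forgets $F_n$ if $s = \ve_n$. It
gives a factorization $\pi^{\flat} = g_s \circ f_s$ through the smooth variety
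$L^{\flat} \times^{P_s} \Lie P_s$, where $P_s \subset L^{\flat}$ is the minimal
parabolic subgroup attached to $s$.

The fibres of $f_s$ are finite or projective lines. The fibre over an element of
$\Lie P_s$ is a line exactly when its Levi component lies in the Cartan subalgebra
and is killed by the differential of the simple root. This differential is
non-zero for $L^{\flat}$, so the condition has codimension 3, and $f_s$ is small.
Over the regular semisimple set, $f_s$ is the quotient by $s$. Hence the deck
transformation extends uniquely to an involution of $(f_s)_!\Ql$, whose invariant
part is the constant sheaf. By (1.4.1), $(g_s)_!$ takes this involution to the
action of $s$, since the two agree over the regular semisimple set. Base change
now gives the following.

\par\medskip\noindent
(4.3.1) \ Let $s = (i,i+1)$, and suppose that $y$ has two distinct eigenvalues on
$F_{i+1}/F_{i-1}$ for every flag in $\SB^L_y$. Then $f_s$ is an \'etale double
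covering near $\SB^L_y$, and $s$ acts on $H^*(\SB^L_y,\Ql)$ through the deck
transformation.

\par\medskip\noindent
(4.3.2) \ Let $C$ be a connected component of $\SB^L_y$ which is a union of fibres
of $p_s|_{\SB^L_y}$. Then $s$ preserves $H^*(C,\Ql)$, and its invariants there are
$H^*(p_s(C),\Ql)$.

\para{4.4.}
We prove Theorem 4.2. Let $z = (x,v) \in \SY$. A flag in $\SB_x$ amounts to an
ordering $(t_1, \dots, t_n)$ of the eigenvalues together with an $x$-stable line
$\ell_t$ in each $V_t$, by the rule $F_i = \ell_{t_1} + \dots + \ell_{t_i}$. It
lies in $\SB_z^{(m)}$ exactly when $t_1, \dots, t_m$ have type 1 and
$\ell_t = \Bk v_t$ for these eigenvalues. Call such orderings admissible. The line
$\ell_t$ is unique in type 2 and arbitrary in type 3. Thus $\SB_z^{(m)}$ is a
disjoint union of copies of $(\BP^1)^{m_3}$, one for each admissible ordering.

As $z$ varies, this identifies $(\pi^{(m)})\iv(\SY)$, up to a finite bijection,
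with a $(\BP^1)^{m_3}$-bundle over the covering of $\SY$ by admissible orderings.
So $\SF = R^{2m_3}\pi^{(m)}_!\Ql|_{\SY}$ is the direct image of $\Ql$ from this
covering. The stalk $\SF_z$ has the admissible orderings as a basis, and
$\eta_!\Ql$ is a direct summand of $\SF$.

The subspace $\Bk[x]v$ has dimension $m$, so $\zeta\iv(z)$ is one point. By
Lemma 2.4, the $W\nat_m$-module $H^*(\SB_z^{(m)},\Ql)$ is therefore
$H^*(\SB^L_y,\Ql)$ for a corresponding $y \in \Fl$, and 4.3 applies. By (4.3.1),
$S_m \times S_{n-m}$ acts on $\SF_z$ by permuting the entries of the orderings. If
$m < n$, apply (4.3.2) to $s = \ve_n$ and to the component $C$ of a given
ordering. If $t_n$ has type 2, then $p_s$ is injective on $C$, and $\ve_n$ acts on
$H^{2m_3}(C,\Ql)$ as 1. If $t_n$ has type 3, then $\dim p_s(C) < m_3$, and $\ve_n$
acts as $-1$. By conjugation, each $\ve_j$ acts as 1 or $-1$ according as $t_j$
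has type 2 or 3. Hence
\begin{equation*}
\SF \simeq \Ind_{S_{m_1} \times W_{m_2} \times W_{m_3}}^{W\nat_m}\eta_!\Ql
    \simeq \bigoplus_{|\la^{(i)}| = m_i}\rho\nat_{\Bla} \otimes \SL_{\Bla},
\end{equation*}
where the $\ve_j$ in $W_{m_2}$ act on $\eta_!\Ql$ as 1 and those in $W_{m_3}$ as
$-1$.

Put $d = \dim\SY$. By (4.1.1) we have $\SF = \SH^{-d}K_m|_{\SY}$, and so
$\SH^{-d}K_{\Bla}|_{\SY} \simeq \SL_{\Bla} \ne 0$. Since $K_{\Bla}$ is simple, (P1)
shows that its support has dimension $d$. Thus the support is $\SX_{\Bm}$, and
$K_{\Bla} \simeq \IC(\SX_{\Bm},\SL_{\Bla})[d]$. The last assertion follows from
Theorem 3.2. \qed

\section{Two counter-examples}

\para{5.1.}
Theorem 9.7 (iii) of [DSY] is the formula (3.5.1) with $\wh\pi_1^{(m)}$ replaced
by the restriction of $\pi^{(n)}$ over $\SX_{m,\nil}$, whose fibres are the
$\SB_z$. Proposition 9.10 (ii) there asserts that
$H^{2d_{\Bla}}(\SB_z,\Ql) \simeq \wh\rho_{\Bla}$ for $z \in X^0_{\Bla}$. We show
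that both fail if $0 < m < n$.

Take $\Bla = ((m), (n-m), \emptyset)$. Then $\rho\nat_{\Bla}$ is trivial,
$\SO_{\Bla}$ is dense in $\Fl_{\nil}$, and $d_{\Bla} = 0$. The space $\Fn$ contains
the element
\begin{equation*}
f_1 \mapsto f_2 \mapsto \dots \mapsto f_n \mapsto e_n \mapsto \dots
    \mapsto e_1 \mapsto 0,
\end{equation*}
which has one Jordan block. Hence so does $x$ for every $z = (x,v) \in X^0_{\Bla}$.
Such an $x$ stabilizes only one flag, so $\SB_z$ is a point. But either statement
would give $\dim H^0(\SB_z,\Ql) \ge \dim\wh\rho_{\Bla} = \binom nm > 1$.

No other choice of action or of labels helps. For $n \ge 2$, the top cohomology of
$\SB_z$ at a generic $z \in X_{\Bla}$ is one-dimensional for the $n-1$ triples
above. By Proposition 3.3 the same holds for four triples with $m = 0$ and two with
$m = n$. However, $W_{n,3}$ has only six linear characters.

The source of the error can be seen in 4.4. For $z \in \SY^0_{\Bm}$, the variety
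$\SB_z$ does consist of $\binom nm$ disjoint copies of $\SB_z^{(m)}$, indexed by
the positions of the eigenvalues of type 1. The argument in [DSY, 6.13--6.19] needs
these copies to remain disjoint when eigenvalues come together, and at the points
above they have all merged.

\para{5.2.}
Proposition 9.10 (i) of [DSY] asserts the isomorphism of Proposition 3.3 (ii) for
all $z \in X^0_{\Bla}$. Take $n = m = 2$ and
$\Bla = ((1,1),\emptyset,\emptyset)$. Then $\SO_{\Bla} = \{0\}$, $d_{\Bla} = 1$ and
$\dim\rho\nat_{\Bla} = 1$. Define $z = (x,v)$ by
\begin{equation*}
xf_i = e_i, \quad xe_i = 0 \quad (i = 1,2), \qquad v = e_1 + e_2.
\end{equation*}
Here $\Fn_P$ is the space of symmetric matrices of degree 2, and the $L$-orbit
$\{ b\,{}^tb \mid b \in GL_2\}$ of $x$ is dense in it. Thus $z \in X^0_{\Bla}$. We
have $xM_2 = 0$, and $x$ maps $v^{\perp} = M_2 + \Bk(f_1 + f_2)$ onto $\Bk v$. So
the curve $\SB_z^{(2)}$ contains the two lines $\{F_2 = M_2\}$ and
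$\{F_1 = \Bk v\}$, and $\dim H^2(\SB_z^{(2)},\Ql) \ge 2$. Hence $X^{\gen}_{\Bla}$
cannot be replaced by $X^0_{\Bla}$.

\end{document}
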